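\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\N{\mathbb N}\def\C{\mathbb C}
\def\g{\mathfrak g}\def\n{\mathfrak n}\def\fs{\mathfrak s}
\def\fl{\mathfrak l}\def\q{\mathfrak q}\def\gl{\mathfrak{gl}}
\def\bk{{\boldsymbol k}}\def\bl{{\boldsymbol l}}\def\be{{\boldsymbol e}}
\def\T{\mathcal T}\def\A{\mathcal A}
\def\eps{\varepsilon}\def\half{{\textstyle\frac12}}
\def\tL{\widetilde L}\def\tM{\widetilde M}\def\tG{\widetilde G}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Mat}{Mat}

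\begin{document}

\title[Characters of $\q(n)^{(2)}$]{Irreducible characters of the twisted affine queer superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the irreducible highest weight characters of the non-symmetrizable Kac-Moody superalgebra $\q(n)^{(2)}$, for all weights outside a set of codimension two, through critical level characters of affine general linear Lie superalgebras. This gives a formula of Weyl-Kac type for the dominant weights in this range. It also determines, without any restriction, the weights for which the generic character formula of Gorelik and Serganova holds.
\end{abstract}

\maketitle

\section{Introduction}

This article is about highest weight representations of the twisted affine queer Lie superalgebra $\q(n)^{(2)}$. By the classification of Hoyt and Serganova \cite{HS}, these superalgebras form one of just two non-symmetrizable families of Kac-Moody superalgebras of finite growth. The usual route to character formulae, through the Casimir operator, is therefore closed. Gorelik and Serganova \cite{GS} proved that every Verma module for $\q(n)^{(2)}$ is reducible, and they found the irreducible character for a generic highest weight. Non-standard Verma modules were studied in \cite{CF}, and Shapovalov determinants in the non-symmetrizable case are reviewed in \cite[\S4]{G}. As far as we know, the character problem has otherwise remained open. In particular, there has been no analog of the Weyl-Kac formula, and the range of validity of the generic formula has not been determined.

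We supply both of these. They follow from a theorem which expresses the irreducible characters, away from codimension two, through those of the symmetrizable superalgebras $\widehat{\gl}(p|p')$ at the critical level. The closest earlier result is finite-dimensional. Brundan and Davidson \cite{BD} identified the type A blocks of category $\mathcal O$ for $\q(n)$ with blocks for general linear superalgebras, by comparing completions of Hecke algebras with the help of \cite{KKT}. A comparison of that kind is also one step of our proof. A new feature of the affine case is a correction from the odd imaginary roots, which is governed by non-linear equations.

Two things are not done here. We do not treat the remaining weights. Nor do we compute the critical level characters in general; for Lie algebras these are the subject of the Feigin-Frenkel conjecture (see \cite{AF}). The two corollaries below need only published cases of it.

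\vspace{2mm}

We now state the results precisely. Fix $n\geq3$, and view $\Mat_n(\C[t^{\pm1}])$ as a Lie superalgebra under the supercommutator, with $t$ odd. Let $\fs$ be the subalgebra of all $\sum x_rt^r$ with $\tr x_r=0$ for odd $r$. Then $\q(n)^{(2)}$ is obtained from $\fs$ by factoring out the central elements $t^{2r}$ $(r\neq0)$ and adjoining the degree derivation. Its real roots are $\eps_i-\eps_j+r\delta$ $(i\neq j)$, and its imaginary roots are $r\delta$ $(r\neq 0)$, with multiplicity $n-1$. In both cases the parity is that of $r$. Put $q:=e^{-\delta}$.

For $\lambda\in\C^n$, let $M(\lambda)$ and $L(\lambda)$ be the Verma module and the irreducible module of highest weight $\sum\lambda_i\eps_i$. The formula of \cite{GS} says that, for generic $\lambda$, the character of $L(\lambda)$ is
$$
G(\lambda):=\ch M(\lambda)\prod_{m\geq1}(1-q^{2m})^{n-1}.
$$
For $1\leq i\leq n$, set $a_i:=\lambda_i+\frac{n+1}2-i$ and $\sigma_i:=1$. Extend the notation to all $k\in\Z$ by
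$$
a_{k+n}=-a_k,\qquad \sigma_{k+n}=-\sigma_k,\qquad \eps_{k+n}=\eps_k-\delta.
$$
We say that $\lambda$, or $a=(a_1,\dots,a_n)$, is {\em of type A} if
\begin{itemize}
\item at most one of $a_1,\dots,a_n$ is zero;
\item neither $\Z$ nor $\half+\Z$ contains both a positive and a negative member of $a_1,\dots,a_n$.
\end{itemize}
A weight which is not of type A has two of its coordinates in $\half\Z$.

Write $k\sim l$ if $a_k-a_l\in\Z$ and either $2a_k\notin\Z$ or $\sigma_k=\sigma_l$. Each equivalence class $C$ is stable under translation by $2n$ and disjoint from $C+n$. Let $\mathcal C$ contain one class from each pair $\{C,C+n\}$. Suppose that $C$ has, per period $2n$, exactly $p$ elements with $\sigma_k=1$ and $p'$ with $\sigma_k=-1$. Then the $\eps_k-\eps_l$ for $k<l$ in $C$ are the positive roots of $\widehat{\gl}(p|p')$, with null root $2\delta$. Take the irreducible module and the Verma module for this superalgebra at the critical level whose highest weight $\Lambda$ satisfies $(\Lambda+\rho,\eps_k)=a_k$ for $k\in C$. Let $\chi_C$ be the character of the first divided by that of the second. Finally, put
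$$
B(\lambda):=\Big\{r\in\{1,3,5,\dots\}\:\Big|\:\prod_{i=1}^n(2a_i+r)=\prod_{i=1}^n(2a_i-r)\Big\}.
$$

\vspace{2mm}
\noindent{\bf Main Theorem.} {\em If $\lambda$ is of type A then}
$$
\frac{\ch L(\lambda)}{\ch M(\lambda)}=
\frac{\prod_{C\in\mathcal C}\chi_C}{\prod_{m\geq1}(1-q^{2m})\prod_{r\in B(\lambda)}(1+q^r)}.
$$

\vspace{2mm}
\noindent{\bf Corollary 1.} {\em If $\lambda$ is of type A and $\lambda_i-\lambda_{i+1}\in\Z_{\geq0}$ for $1\leq i<n$, then}
$$
\ch L(\lambda)=G(\lambda)\,
\frac{\sum_{w\in S_n}\sgn(w)\,e^{w(a)-a}}{\prod_{1\leq i<j\leq n}(1-q^{2(a_i-a_j)})\prod_{r\in B(\lambda)}(1+q^r)}.
$$

The dominance condition says that the graded pieces of $L(\lambda)$ are finite-dimensional. Every dominant weight with $2\sum\lambda_i\notin\Z$ is of type A. The next statement has no hypothesis on $\lambda$.

\vspace{2mm}
\noindent{\bf Corollary 2.} {\em For any $\lambda\in\C^n$, we have $\ch L(\lambda)=G(\lambda)$ if and only if $B(\lambda)=\varnothing$ and, for all $1\leq i<j\leq n$, both $a_i-a_j\notin\Z\setminus\{0\}$ and $a_i+a_j\neq0$.}
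\vspace{2mm}

For the proof, we put a central extension of $\Mat_n(\C[t^{\pm1}])$ and the critical level algebras $\widehat\gl(p|p')$ into a single family. A degenerate double affine Hecke algebra acts on coinvariants for each member. This adapts a construction of Arakawa, Suzuki and Tsuchiya \cite{AST}; see \cite{P} for the critical level. In the queer case the Hecke algebra is a trigonometric relative of the odd one of \cite{KW}. We show that irreducible characters can be read off from this action when the number of tensor factors is large. Lusztig's reduction method \cite{L} then factorizes them. The set $B(\lambda)$ appears in the last step, which is restriction to $\fs$.

\section{Periodic matrices}

A {\em frame} consists of an integer $n\geq1$, a sign $\eta$, signs $\sigma_k$ $(k\in\Z)$ with $\sigma_{k+n}=\eta\sigma_k$, and a non-empty set $X\subseteq\Z$ with $X+n=X$. A {\em highest weight} for it is a family $a=(a_k)_{k\in X}$ of complex numbers with $a_{k+n}=\eta a_k$. We grade by the group generated by $\eps_k$ $(k\in\Z)$ and $\delta$, subject to $\eps_{k+n}=\eps_k-\delta$. Heights are taken with respect to the $\eps_k-\eps_{k+1}$. To compare a frame of period $2n$ with one of period $n$, we map $\eps_k\mapsto\eps_k$ and $\delta\mapsto2\delta$.

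Let $W$ be the superspace with basis $v_k$ $(k\in X)$, where $v_k$ has weight $\eps_k$ and is even exactly when $\sigma_k=1$. Let $e_{kl}$ be the matrix units, and define $\theta v_k:=v_{k+n}$. The operators
$$
E_{kl}:=\sum_{s\in\Z}\eta^{s|e_{kl}|}e_{k+sn,l+sn}
$$
supercommute with $\theta$ and span a Lie superalgebra $\fl$. Let $\n^+$ and $\n^-$ be spanned by those with $k<l$ and $k>l$, respectively. Write $x^T$ for the ordinary transpose.

For $r>0$ with $\eta^{r+1}=1$, let $\tau_r\in\fl^*$ take the value $\sigma_k$ on $E_{k+rn,k}$ and vanish on the other $E_{kl}$. It vanishes on supercommutators. If $\eta^{r+1}=-1$, set $\tau_r:=0$.

Let $\sigma$ and $\rho$ be the diagonal operators with entries $\sigma_k$ and $\rho_k$, where $\rho_k-\rho_l=\half(\sigma_k+\sigma_l)$ for consecutive elements $k<l$ of $X$. If $\eta=-1$ we normalize so that $\rho_{k+n}=-\rho_k$. Define
\begin{align*}
c_1(x,y)&:=-\sum_{k\in X\cap[1,n]}\sigma_k\,([\rho,x]y)_{kk},\\
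c_2(x,y)&:=-\sum_{r>0}r\eta^r\tau_r(x)\tau_r(y^T)\qquad(x\in\n^-,\ y\in\n^+).
\end{align*}
We extend $c_2$ by super skew-symmetry, and by zero on the other pairs of triangular components. It is a $2$-cocycle because the $\tau_r$ kill supercommutators. If $\eta=1$, then $c_1$ is the cocycle attached to the derivation $[\rho,-]$. If $\eta=-1$, it is the coboundary $-\sum_{k\in X\cap[1,n]}\sigma_k\rho_k[x,y]_{kk}$.

Let $\g_X$ be the central extension of $\fl$ by $c_1+c_2$. The new central element will always act as $1$. Let $M_X(a)$ be the Verma module on whose generator $\sigma_kE_{kk}$ acts as $a_k$. We put this generator in weight zero, and say that a vector of weight $-\beta$ has {\em depth} $\beta$. Transposition gives a symmetric contravariant form on $M_X(a)$. The quotient by its radical is the irreducible graded module $L_X(a)$. Set
$$
\chi_X(a):=\frac{\ch L_X(a)}{\ch M_X(a)},\qquad
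\Pi_X:=\prod_{k\in X\cap[1,n]}\ \prod_{l\in\Z,\ l<k}(1-\sigma_k\sigma_le^{\eps_k-\eps_l})^{-\sigma_k\sigma_l}.
$$
The factors of $\Pi_X$ with $l\in X$ make up $\ch M_X(a)$.

\begin{example}\label{crit}
Let $\eta=1$. Then $\fl$ is the loop algebra of some $\gl(p|p')$. Up to a coboundary, which accounts for the $\rho$-shift, $c_1+c_2$ is the cocycle of the form $(p'-p)\str(xy)+\str(x)\str(y)$. This is $-\half$ times the Killing form, so the level is critical. For a class $C$ as in the introduction, viewed as a frame of period $2n$, we get $\chi_C(a)=\chi_C$. If $p+p'=1$ then $\g_C$ is Abelian, so $\chi_C=\prod_m(1-q^{2m})$.
\end{example}

\begin{example}\label{std}
The {\em standard frame} has $\eta=-1$, $X=\Z$ and $\sigma_1=\dots=\sigma_n=1$. Here $\fl=\Mat_n(\C[t^{\pm1}])$, where $tv_k=\sigma_kv_{k-n}$. We write $\widetilde\g$, $\tM(a)$ and $\tL(a)$ for the objects defined above. The cocycle $c_2$ vanishes on $\fs$, so $x\mapsto x-\sum_{i=1}^n\rho_ix_{ii}$ embeds $\fs$ in $\widetilde\g$. As $\rho_i=\frac{n+1}2-i$, the highest weight $a$ restricts to $\lambda$. The central elements $t^{2r}$ $(r\neq0)$ kill the irreducible graded $\fs$-module of this highest weight, so that module is $L(\lambda)$.
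\end{example}

\section{Hecke action on coinvariants}\label{s3}

Fix a frame, a highest weight $a$ and an even integer $\nu\geq4$. Put $d:=\nu|X\cap[1,n]|$, $M:=M_X(a)$ and $\T:=W^{\otimes d}\otimes M$. We extend each $\bk\in\Z^d$ to a sequence indexed by $\Z$ by the rule $k_{i+d}=k_i+n$, and call the indices {\em strands}. The group $\widehat S$ of bijections $w$ of $\Z$ with $w(i+d)=w(i)+d$ acts on such sequences by $(w\bk)_{w(i)}=k_i$. Write $v_\bk:=v_{k_1}\otimes\dots\otimes v_{k_d}$.

Let $i=i_0+rd$ with $1\leq i_0\leq d$. An operator is made to act on strand $i$ by applying $\theta^r$ to factor $i_0$, then the operator, then $\theta^{-r}$. Thus the super flip $P$ gives operators $P_{ij}$ for $i\not\equiv j\pmod d$. These exchange $k_i$ and $k_j$ up to sign, and act as $\sigma_{k_i}$ if $k_i=k_j$. Put $s_i:=P_{i,i+1}$ and $\pi:=\theta_1^{-1}s_1\cdots s_{d-1}$, where $\theta_1$ acts on the first factor. Then $\pi$ lifts the shift $i\mapsto i+1$. Every $w\in\widehat S$ has a lift $\dot w$ to the group generated by these operators, unique up to sign, and
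\begin{equation}\label{equiv}
\dot wv_\bk=\pm v_{w\bk},\qquad \dot wP_{ij}\dot w^{-1}=P_{w(i)w(j)},\qquad P_{i+d,j+d}=\eta P_{ij}.
\end{equation}
The lifts $\dot w$ supercommute with $\g_X$.

Let $\Omega:=\sum_{k,l\in X}\sigma_le_{kl}\otimes E_{lk}$, viewed as an infinite matrix with entries in $\fl$. For such a matrix, the superscripts $\geq$ and $<$ select the entries with $k\geq l$ and $k<l$. Conjugation by $\theta\otimes1$ multiplies $\Omega$ by $\eta$. On $W\otimes W$ we have $\Omega=\sum_{r\in\Z}(1\otimes\theta^r)P(1\otimes\theta^{-r})$. Each summand commutes with $\fl$, and $W$ is faithful, so $\Omega$ is $\fl$-invariant. In $\g_X$ only the two cocycles contribute, and they give
\begin{equation}\label{anom}
[x\otimes1+1\otimes x,\Omega]=\Big([x,\rho]-\sum_{r>0}r\tau_r(x)\theta^r\Big)\otimes1\qquad(x\in\n^-).
\end{equation}

For $i\in\Z$, define an operator on $\T$ by letting it act on $v_\bk\otimes M$ as the finite sum
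\begin{equation}\label{y}
y_i:=\Omega^{\geq}_{i,M}+\half\sigma_{k_i}+\sum_{j<i,\ k_j\geq k_i}P_{ij}-\sum_{j>i,\ k_j<k_i}P_{ij}.
\end{equation}
Here and below, $j$ runs over integers not congruent to $i$ modulo $d$. Let $Z_i$ be $\Omega^\geq$ with its first leg acting on strand $i$ and its second on all of the other tensor factors. Then
\begin{equation}\label{y2}
y_i=Z_i+\half\sigma_{k_i}-\sum_{j>i}P_{ij},\qquad \dot wZ_i\dot w^{-1}=Z_{w(i)},\qquad Z_{i+d}=\eta Z_i.
\end{equation}
The infinite sums here are finite once the $i$th entry of the output is fixed. So they make sense, as do their commutators with $\g_X$, as maps to the completion of $\T$ in that factor.

\begin{lemma}
Each $y_i$ preserves $\n^-\T$.
\end{lemma}

\begin{proof}
We may assume that $1\leq i\leq d$. Take $x=E_{kl}$ with $k>l$. Since $x$ is lower triangular, (\ref{anom}) gives
\begin{equation}\label{comm}
[x,Z_i]=-[x\otimes1,\Omega^<]^\geq+\Big([x,\rho]-\sum_rr\tau_r(x)\theta^r\Big)\otimes1.
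\end{equation}
For a single matrix unit, with $m$ running over $X$, we have
$$
[e_{kl}\otimes1,\Omega^<]^\geq=\sum_{l<m\leq k}\sigma_me_{km}\otimes E_{ml}-\sum_{l\leq m<k}(-1)^{|e_{kl}||e_{mk}|}\sigma_ke_{ml}\otimes E_{km}.
$$
All second legs lie in $\n^-$. Modulo $\n^-\T$, a term $-A\otimes z$ with $z\in\n^-$ acts as $(-1)^{|A||z|}zA\otimes1$. Under this rule the second sum contributes
$$
-\sum_{l\leq m<k}\sigma_me_{kl}=-[e_{kl},\rho+\half\sigma]
$$
to (\ref{comm}). The first sum contributes zero unless $k=l+rn$, when it contributes $\sigma_l\sum_{l<m\leq k}e_{m+rn,m}$. Now add up the translates of $e_{kl}$ which make up $x$. The coefficient of $e_{m+rn,m}$ becomes $\sigma_l\sum_s\eta^{s(r+1)}$, with $s$ running over $r$ consecutive integers. This equals $r\tau_r(x)$. Hence $[x,Z_i]$ acts as $-\half[x,\sigma]\otimes1$ modulo $\n^-\T$. By (\ref{y2}), it follows that $[x,y_i]\T\subseteq\n^-\T$.
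\end{proof}

Let $\bk^0$ be the weakly increasing sequence in which each element of $X\cap[1,n]$ occurs $\nu$ times, and let $\mu$ be the weight of $v_{\bk^0}$. Let $I$ be the sum of the weight spaces of $\T/\n^-\T$ with weights in $\mu+\Z\delta$. Since $M$ is free over $U(\n^-)$, the space $I$ has basis $\{v_\bk\:|\:\bk\in\widehat S\bk^0\}$; we omit the generator of $M$ from the notation. Put $v:=v_{\bk^0}$. If $i$ is the $j$th strand with $k_i^0=k$, its {\em content} is
$$
z_i:=a_k+\sigma_k(j-\half).
$$
We write $b_k:=a_k+\sigma_k(\nu-\half)$ for the last of these.

\begin{lemma}\label{H}
The space $I$ is a module over the algebra $H$ with generators $\pi^{\pm1}$, $s_i$, $y_i$ $(i\in\Z)$ and relations
\begin{gather*}
\pi y_i\pi^{-1}=y_{i+1},\quad \pi s_i\pi^{-1}=s_{i+1},\quad y_{i+d}=\eta y_i,\quad s_{i+d}=\eta s_i,\\
s_i^2=1,\quad s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\quad s_is_j=s_js_i\ \ (j\not\equiv i\pm1),\\
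y_iy_j=y_jy_i,\quad y_{i+1}=s_iy_is_i+s_i,\quad s_iy_j=y_js_i\ \ (j\not\equiv i,i+1).
\end{gather*}
It is generated by $v$, with defining relations $y_iv=z_iv$ for all $i$, and $s_iv=\sigma_{k^0_i}v$ whenever $k^0_i=k^0_{i+1}$.
\end{lemma}

\begin{proof}
All of the relations of $H$ except $y_iy_j=y_jy_i$ follow from (\ref{equiv}) and (\ref{y2}). They imply that the span of the commutators $[y_i,y_j]$ is stable under conjugation by each $\dot w$. By (\ref{y}), $y_iv=z_iv$. So these commutators kill every $\dot wv$, hence all of $I$. The module with the stated presentation is spanned by the vectors $\dot wv$, which depend up to sign only on $w\bk^0$. Therefore it maps isomorphically onto $I$.
\end{proof}

Let $\Lambda$ be the set of $\bl\in\Z^d$ whose extension to $\Z$ is weakly increasing. For any $\bl\in\Z^d$, let $W_\bl$ be spanned by the $v_\bk$ with $k_i\geq l_i$ for all $i$. We write $\bl+\be_i$ for the result of adding $1$ to each $l_j$ with $j\equiv i\pmod d$.

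\begin{lemma}\label{raise}
Let $\bl\in\Lambda$, and let $M'$ be a graded submodule of $M$. Each $y_i$ preserves $W_\bl\otimes M'$. If $l:=l_i$ lies in $X$ and $l_i<l_{i+1}$, then $y_i-b_l$ maps the part of $W_\bl\otimes M'$ with weights in $\mu+\Z\delta$ into $W_{\bl+\be_i}\otimes M'$.
\end{lemma}

\begin{proof}
The first term of (\ref{y}) does not decrease $k_i$, and each flip in (\ref{y}) puts two entries into increasing order. This proves the first assertion. For the second, note that $k_j>l$ for all $j>i$. So if $k_i>l$, then every term of $y_i(v_\bk\otimes u)$ has $i$th entry greater than $l$. If $k_i=l$, the terms with $i$th entry $l$ add up to
$$
v_\bk\otimes\sigma_l\big(E_{ll}+\#\{j\in\Z\:|\:k_j=l\}-\half\big)u.
$$
By the assumption on the weight, this is $b_l\,v_\bk\otimes u$.
\end{proof}

\section{Spherical characters}

The next definition is modeled on the presentation of cyclotomic Cherednik algebras in \cite{W}.

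\begin{definition}\label{sys}
A {\em system} is a family $(N_\bl)_{\bl\in\Lambda}$ of graded subspaces of $I$ such that
\begin{itemize}
\item $y_iN_\bl\subseteq N_\bl$ and $\pi N_\bl=N_{\pi\bl}$;
\item if $l_i=l_{i+1}$ then $s_iN_\bl\subseteq N_\bl$;
\item if $l_i<l_{i+1}$ then $N_{\bl+\be_i}\subseteq N_\bl$ and $UN_\bl\subseteq N_{\bl+\be_i}$, where $U:=y_i-b_{l_i}$ if $l_i\in X$, and $U:=1$ otherwise.
\end{itemize}
\end{definition}

We call $l_i$ the {\em position} of strand $i$. The {\em depth} of a vector of weight $\mu'$ in $N_\bl$ is $\sum_{i=1}^d\eps_{l_i}-\mu'$. The first two axioms let us extend a system to all $\bl\in\Z^d$ by $N_{w\bl}:=\dot wN_\bl$. The inclusions $N_{\bl+\be_i}\subseteq N_\bl$ then hold for all $\bl$ and $i$.

By Lemma~\ref{raise}, the images $I_\bl$ of the spaces $W_\bl\otimes M$ form a system. Each $I_\bl$ is spanned by the basis vectors $v_\bk$ which lie in $W_\bl$. It follows that this is the smallest system containing $v$ at $\bl=\bk^0$. Let $(J_\bl)$ be the largest system inside $(I_\bl)$ which vanishes in depth zero, and put $D_\bl:=I_\bl/J_\bl$.

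A vector of $D_\bl$ is {\em spherical} if $s_i$ acts on it as $\sigma_{l_i}$ whenever $l_i=l_{i+1}$. Let $D^{\rm sph}$ be the direct sum of the spaces of spherical vectors over all $\bl$ with $1\leq l_1\leq\dots\leq l_d\leq n$. In its character, a vector of depth $\beta$ counts as $e^{-\beta}$.

\begin{theorem}\label{sph}
Fix $h\geq0$. For all sufficiently large even $\nu$, the series $\ch D^{\rm sph}$ and $\chi_X(a)\Pi_X$ agree in depths of height at most $h$.
\end{theorem}

\begin{proof}
We work throughout in depths of height at most $h$. Put $L:=L_X(a)$. By Lemma~\ref{raise}, the radical of $M$ gives a system, and this lies in $(J_\bl)$. So we may represent vectors of $D_\bl$ by elements of $W_\bl\otimes L$, modulo the action of $\n^-$.

{\em Step 1.} Let $W_{\geq l}$ be the span of the $v_k$ with $k\geq l$. For $1\leq l\leq n$, let $S_l$ be the direct sum over $m\geq 0$ of the subspaces of $W_{\geq l}^{\otimes m}$ on which all flips act as $\sigma_l$. This is a supersymmetric algebra on the $v_k$. The generator $v_k$ has depth $\eps_l-\eps_k$; it is polynomial if $\sigma_k=\sigma_l$, and exterior otherwise. Hence
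$$
V:=\Big(\bigotimes_{l\in[1,n]\setminus X}S_l\Big)\otimes L
$$
has character $\chi_X(a)\Pi_X$. Define $\iota:V\to D^{\rm sph}$ by inserting a factor $v_l^{\otimes m_l}\in S_l$ for each $l\in X\cap[1,n]$. The exponents are those which put the total weight in $\mu+\Z\delta$. Thus $m_l-\nu$ depends only on the depth.

We claim that $\iota$ is onto. Consider a monomial in $\big(\bigotimes_{l=1}^nS_l\big)\otimes L$ which has a factor $v_k\in S_l$ with $l\in X$ and $k>l$. Replace that factor by $v_l$, and apply $E_{kl}\in\n^-$. The result is a non-zero multiple of the original monomial, plus terms having more factors of the form $v_{l'}\in S_{l'}$. The claim follows by downward induction on the number of such factors. The same computation shows, with $m=m_l$ and the other inserted factors omitted, that
\begin{equation}\label{straight}
v_kv_l^{m-1}\otimes u=\pm\, m^{-1}\iota(E_{kl}u)\qquad(u\in V).
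\end{equation}

{\em Step 2.} For $l\in\Z$, define a map $\iota_l$ on $W_{\geq l}\otimes V$ in the same way, now placing the first factor on strand $1$ with position $l$. Its values lie in spaces $D_\bl$ with $l_1=l$. Choose an element of $\widehat S$ which sorts $\bl$ and makes strand $1$ the last one of position $l$. Conjugating the operator $U$ of Definition~\ref{sys} by it gives a map $U_l:D_\bl\to D_{\bl+\be_1}$. This is the identity if $l\notin X$. For $l\in X$, (\ref{y2}) shows that it acts on $v_\bk\otimes L$ as
$$
\Omega^\geq_{1,M}+\half\sigma_{k_1}-b_l+\sum_{l_j\leq l,\ k_j\geq k_1}P_{1j}-\sum_{l_j>l,\ k_j<k_1}P_{1j}.
$$
Consider the terms in which $j$ is an inserted strand, so that $k_j=l_j$. In the first sum they occur only if $k_1=l_j=l$. They are then scalars, and their sum cancels the term $-\sigma_l\nu$ of $-b_l$ up to a constant. In the second sum, the terms with a given position $l'$, where $l<l'<k_1$, add up to $\sigma_{k_1}e_{l'k_1}\otimes E_{k_1l'}$ with the second leg acting on the inserted factors. Modulo $\n^-$, that action of $E_{k_1l'}$ equals minus its action on $W\otimes V$, which does not involve $\nu$. The remaining terms do not involve $\nu$ either, and neither do the Koszul signs, since $\nu$ is even. Thus
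\begin{equation}\label{lin}
U_l\,\iota_l=\iota_{l+1}(A_l-\sigma_l\nu\,{\rm pr}_l)\qquad(l\in X).
\end{equation}
Here ${\rm pr}_l$ kills $v_l\otimes V$ and fixes $W_{\geq l+1}\otimes V$, and the operator $A_l$ is independent of $\nu$. Moreover, $A_l(v_l\otimes u)=\sum_{k>l}\pm v_k\otimes E_{lk}u$ for $u\in L\subseteq V$.

{\em Step 3.} We prove that $\iota$ is injective on the space $V_\beta$ of depth $\beta$ for large $\nu$, by induction on the height of $\beta$. This is clear for $\beta=0$, so let $\beta\neq0$. The depth determines the degree in each $S_l$ with $l\notin X$.

If one of these degrees is positive, fix such an $l$. For $u\in V_\beta$, split off the first tensor factor of $S_l$ to write $u=\sum_{k>l}v_k\otimes F_{lk}u$. If all of the degrees vanish, then $V_\beta=L_\beta$. We then let $l$ range over $X\cap[1,n]$, and put $F_{lk}:=E_{lk}$ for $k>l$. In both cases the operators $F_{lk}$ have no common kernel on $V_\beta$; in the second case this holds because $L$ is irreducible.

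Given $u\in V_\beta$, move a strand of position $l$ in $\iota(u)$ to the front and apply $U_l$. In both cases we get $\iota_{l+1}\big(\sum_{k'>l}\pm v_{k'}\otimes F_{lk'}u\big)$. Fix $k\in X$ with $k>l$, and apply $U_{l+1},\dots,U_{k-1}$ in turn. Put $e:=|X\cap(l,k)|$. By (\ref{lin}), the result is
$$
\nu^e\,\iota_k\Big(\sum_{k'\geq k}\pm v_{k'}\otimes F_{lk'}u+O(\nu^{-1})\Big).
$$
Finally, use $\widehat S$ to sort the positions into $[1,n]$, and project to the spherical vectors. By (\ref{straight}), the terms with $k'>k$ acquire a factor $O(\nu^{-1})$. So we have found linear maps $F_{lk}(\nu)=\pm F_{lk}+O(\nu^{-1})$, from $V_\beta$ to smaller depths, such that $\iota(u)=0$ implies $\iota(F_{lk}(\nu)u)=0$. By induction, it then implies $F_{lk}(\nu)u=0$. For large $\nu$ these finitely many maps still have no common kernel, so $u=0$.
\end{proof}

\section{Factorization}

Consider a partition of $X$ whose parts are permuted by translation by $n$. We call it {\em separating} for $a$ if, whenever $k$ and $l$ lie in different parts and $a_k-a_l\in\Z$, we have $\sigma_k\neq\sigma_l$ and one of the following holds:
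\begin{itemize}
\item $\sigma_k(a_k-a_l)>0$;
\item $a_k=a_l$ and $k\equiv l\pmod n$.
\end{itemize}
Each part $C$ is then stable under translation by $2n$. If $C+n=C$, we regard $C$ as a frame with period $n$ and sign $\eta$. Otherwise we give it period $2n$ and sign $1$.

\begin{theorem}\label{fact}
For a separating partition we have $\chi_X(a)=\prod_C\chi_C(a)$, where $C$ runs over representatives for the parts modulo translation by $n$.
\end{theorem}

\begin{proof}
Use the same $\nu$ for all of the frames, and mark the objects attached to $C$ with a superscript. We have $d=\sum_Cd^C$ and $\Pi_X=\prod_C\Pi_C$. By Theorem~\ref{sph}, it suffices to prove that
\begin{equation}\label{goal}
\ch D^{\rm sph}=\prod_C\ch D^{C,\rm sph}.
\end{equation}

{\em Step 1: intertwiners.} Let $c(i)$ be the part containing $k_i^0$. Because the partition is separating, $c(i)\neq c(j)$ implies that $z_i\neq z_j$, and also that $z_i-z_j\neq\pm1$ if $i\not\equiv j\pmod d$. A {\em pattern} is a function $c\circ w^{-1}$ with $w\in\widehat S$. We may always take $w$ to be a {\em shuffle}, that is, increasing on each fiber of $c$.

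The $y_i$ act locally finitely on $I$. By Lemma~\ref{H}, their simultaneous eigenvalues lie in the $\widehat S$-orbit of $(z_i)$. Let $I[w]$ be the sum of the generalized eigenspaces on which, for every $i$, the eigenvalue of $y_{w(i)}$ is the content of a strand in the part $c(i)$. This space depends only on the pattern of $w$, and $I$ is the direct sum of these spaces over all patterns.

Put $x_i:=y_{i+1}-y_i$ and $\psi_i:=s_ix_i-1$. These are the usual intertwiners of the degenerate affine Hecke algebra \cite{L}. They satisfy the braid relations, and
$$
\psi_iy_j=y_{s_i(j)}\psi_i,\qquad \psi_i^2=1-x_i^2,\qquad \psi_i\psi_{i+1}s_i=s_{i+1}\psi_i\psi_{i+1},\qquad \psi_{i+d}=\psi_i.
$$
Near each pair of points $\pm x\notin\{0,\pm1\}$, choose an even branch $g(x)$ of $\sqrt{1-x^2}$. On $I[w]$, define $\phi_i:=\psi_i\,g(x_i)^{-1}$ if the pattern differs at $i$ and $i+1$, and $\phi_i:=s_i$ otherwise. Then $\phi_i$ maps $I[w]$ to $I[s_iw]$.

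The displayed identities show that the $\phi_i$ satisfy the Coxeter relations. For a braid relation in which exactly two strands lie in the same part, note that the product of the two factors $g$ is symmetric in those strands, so commutes with their flip. We also have $\pi\phi_i\pi^{-1}=\phi_{i+1}$ and $\phi_{i+d}=\pm\phi_i$, the sign being $+$ when the two parts differ.

Hence a word in the $\phi_i$ and $\pi^{\pm1}$, applied to $I[1]$, depends up to sign only on its image in $\widehat S$. Among words which never cross two strands of the same part, there is no sign ambiguity. Indeed, by Tits' word theorem, two such words can be brought to a common reduced word by braid moves and cancellations, and these moves preserve that property. For a shuffle $w$, we obtain in this way an isomorphism $\Phi_w:I[1]\to I[w]$ with $\Phi_wy_i=y_{w(i)}\Phi_w$.

{\em Step 2: commuting actions.} For a representative $C$, let $j\mapsto j_C$ be the increasing bijection from $\Z$ to $c^{-1}(C)$ such that $(k^0_{j_C})_j$ is the sequence $\bk^0$ for the frame $C$. Let $w_C\in\widehat S$ send $j_C$ to $(j+1)_C$ and fix the strands outside the parts $C$ and $C+n$. Define operators on $I[1]$ by
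$$
y^C_j:=y_{j_C},\qquad \pi^C:=\Phi_{w_C},\qquad s_j^C:=\Phi_w^{-1}s_i\Phi_w,
$$
where $w$ is a shuffle taking $j_C$ and $(j+1)_C$ to $i$ and $i+1$. There is even a shuffle which makes any three consecutive strands of $C$ adjacent: fill $[1,d]$ with one run of $d^{C'}$ consecutive strands for each representative $C'$.

By Step 1, $s_j^C$ is independent of $w$ up to sign. The sign is fixed by the relation $y^C_{j+1}=s^C_jy^C_js^C_j+s^C_j$. The same reasoning gives the expected conjugate of $s_j^C$ by any $\pi^{C'}$, and by any $s^{C'}_{j'}$ involving other strands. The braid relation follows on making three strands adjacent. The $\pi^C$ commute with each other by Step 1, and the remaining relations are immediate.

So the algebras $H^C$ act on $I[1]$, and their actions commute. The vector $v$ satisfies the relations of Lemma~\ref{H} for each $C$. Hence there is a graded homomorphism $\Psi:\bigotimes_CI^C\to I[1]$ taking the generator to $v$.

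{\em Step 3: systems.} To $\bl\in\Lambda$ and a shuffle $w$, attach the tuple of sequences $\bl^C:=(l_{w(j_C)})_j\in\Lambda^C$. Every tuple arises, by sorting all of the strands according to position. Two pairs give the same tuple exactly when they are related by moves of two kinds: $(\bl,w)\leftrightarrow(\pi\bl,\pi w)$, and $(\bl,w)\leftrightarrow(\bl,s_iw)$ where $l_i=l_{i+1}$ and the pattern differs at $i$ and $i+1$.

A {\em multisystem} is a family of graded subspaces, indexed by such tuples, which satisfies Definition~\ref{sys} for each $C$. We claim that systems in $I$ correspond bijectively to multisystems in $I[1]$, the subspace attached to $(\bl,w)$ being $\Phi_w^{-1}(N_\bl\cap I[w])$.

Indeed, a subspace stable under the $y_i$ is the sum of its pattern components, and it is stable under $s_i$ if and only if it is stable under $\phi_i$. The conditions for $\pi$, and for the $\phi_i$ which cross different parts, say that the subspace depends only on the tuple. The condition for $\pi^C$ is then automatic, on replacing $w$ by $ww_C$. In each of the other conditions we may assume by periodicity that $i=w(j_C)$ for a representative $C$. It then becomes the same condition for $C$ and $j$. The one point to check is that $y_i-b_l$ is invertible on $I[w]$ when $l\in X\setminus C$, so can be replaced by $1$. This holds because $b_l$ is a content from another part. Conversely, every condition for $C$ arises in this way, since within a given position we may put the strands of $C$ next to each other and last. This proves the claim. The bijection preserves inclusions and total depth.

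By minimality, $(I_\bl)$ corresponds to the family $\Psi\big(\bigotimes_CI^C_{\bl^C}\big)$. The preimage under $\Psi$ of the multisystem corresponding to $(J_\bl)$ is therefore the largest multisystem in $\bigotimes_CI^C_{\bl^C}$ which vanishes in depth zero. It contains the kernel of the map to $\bigotimes_CD^C_{\bl^C}$, and we assert that it is no larger.

By the maximality of $J^C$, the operators of Definition~\ref{sys} can carry any non-zero homogeneous vector of $D^C_{\bl^C}$ to a non-zero vector of depth zero. Take a non-zero vector of the tensor product with a fixed total depth, and choose a non-zero component which is homogeneous in each factor. Treating the factors one at a time, we carry this component to a non-zero vector of depth zero. The same operators kill the other components, because some depth leaves the positive cone. This proves the assertion. So the pattern components of $D_\bl$ are
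\begin{equation}\label{iso}
D_\bl[w]\cong\bigotimes_CD^C_{\bl^C}.
\end{equation}

{\em Step 4: spherical vectors.} Let $1\leq l_1\leq\dots\leq l_d\leq n$. Then $D_\bl$ is a module over the degenerate affine Hecke algebra of the Young subgroup fixing $\bl$. Order the parts, and call a pattern {\em sorted} if it is weakly increasing on the strands of each position. The module $D_\bl$ is the direct sum of the modules parabolically induced from its sorted components. Indeed, the natural map is onto because the $\phi_i$ are invertible, and the dimensions agree in each depth.

By Frobenius reciprocity for Young subgroups and (\ref{iso}), the spherical part of $D_\bl$ has the same character as the sum, over sorted patterns, of the tensor products of the spherical parts of the $D^C_{\bl^C}$. The pair consisting of $\bl$ and a sorted pattern records how many strands of each part have each position in $[1,n]$. This is the same as a tuple $(\bl^C)$ of the kind summed over in $\bigotimes_CD^{C,\rm sph}$. Now (\ref{goal}) follows.
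\end{proof}

\section{Odd trace operators}

In this section and the next, we use the standard frame for any $n\geq1$, and $r$ is a positive odd integer. We now write $v$ for the highest weight vector. Put $\xi_r:=E_{1+rn,1}$, so that $\tau_r(\xi_r)=1$.

{\em Trace operators} of degree $r$ are odd operators $T_r^\pm$ on $\tL(a)$, of weights $\pm r\delta$, such that
$$
[T_r^+,x]=\tau_r(x),\qquad [T_r^-,x]=\tau_r(x^T)\qquad(x\in\fl).
$$
The module $\tL(a)$ has no endomorphisms of non-zero weight. So trace operators are unique if they exist. For the same reason, all of their anticommutators vanish except for the scalars
$$
\gamma_r(a):=[T_r^+,T_r^-].
$$

\begin{lemma}\label{res}
If $\tL(a)$ has trace operators of all degrees, then
$$
e^\lambda\ch\tL(a)=\ch L(\lambda)\prod_r(1+q^r)\prod_{\gamma_r(a)=0}(1+q^r).
$$
\end{lemma}

\begin{proof}
Let $N:=U(\fs)v$. The $T_r^+$ kill $N$, and $[T_r^+,\xi_{r'}]=\delta_{rr'}$. With the PBW theorem, this gives
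\begin{equation}\label{free}
\tL(a)=\bigoplus_{r_1<\dots<r_m}\xi_{r_1}\cdots\xi_{r_m}N,\qquad \ch\tL(a)=\ch N\prod_r(1+q^r),
\end{equation}
and $N=\bigcap_r\ker T_r^+$. By uniqueness, $T_r^-$ is adjoint to $T_r^+$ for the contravariant form. So $N^\perp=\sum_rT_r^-\tL(a)$. Also $L(\lambda)=N/(N\cap N^\perp)$.

Put $p_r:=T_r^+T_r^-/\gamma_r$ if $\gamma_r\neq0$, and $p_r:=T_r^+\xi_r$ otherwise. This is a projection onto $\ker T_r^+$ which commutes with $T^\pm_{r'}$ for $r'\neq r$. In the first case $p_rT_r^-=0$, and in the second $p_r$ commutes with $T_r^-$. In any bounded range of depths, a long product $p_1p_3\cdots$ projects onto $N$. Applying it to $N^\perp$ shows that
$$
N\cap N^\perp=\sum_{\gamma_r=0}T_r^-N.
$$
If $\gamma_r=0$, both $T_r^-$ and $\xi_r^T$ preserve $N$ and anticommute with the other $T^-_{r'}$. Moreover $(T_r^-)^2=0$ and $[T_r^-,\xi_r^T]=1$. So when we factor out the spaces $T_r^-N$ one at a time, each step divides the character by $1+q^r$.
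\end{proof}

Let $\zeta:=\sqrt{-1}$, and let $x^\sharp$ denote the transpose of $x\in\Mat_n(\C)$ in the antidiagonal. The formula $\kappa(xt^m):=-\zeta^{m^2}x^\sharp t^m$ defines an automorphism of $\fl$ which preserves $\fs$, $\n^\pm$ and $c_1$. It multiplies both $\tau_r(x)$ and $\tau_r(x^T)$ by $-\zeta$, so it negates $c_2$. On weights it induces the {\em flip} $\eps_k\mapsto-\eps_{n+1-k}$, $\delta\mapsto\delta$. Put $a^\dagger:=(-a_n,\dots,-a_1)$ and $f_r(a):=1-2r\gamma_r(a)$.

\begin{lemma}\label{twist}
Suppose that $\tL(a)$ has trace operators of all degrees, and that no $f_r(a)$ is zero. Then $\ch\tL(a^\dagger)$ is the flip of $\ch\tL(a)$. Also $\tL(a^\dagger)$ has trace operators of all degrees, and $f_r(a^\dagger)=f_r(a)^{-1}$.
\end{lemma}

\begin{proof}
The operators $x':=x-2\sum_rr\tau_r(x)T_r^-$ on $\tL(a)$ represent the extension of $\fl$ by $c_1-c_2$. So $x\mapsto\kappa(x)'$ is a new action of $\widetilde\g$, for which $v$ has highest weight $a^\dagger$. The operators $\zeta T_r^+/f_r(a)$ and $\zeta T_r^-$ satisfy the defining relations of trace operators for this action.

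The new action has the same singular vectors and the same subspace $N$ as the old one. The argument for (\ref{free}) shows that the submodule generated by $v$ has the full character. Hence the new module is irreducible. Finally, $\gamma_r(a^\dagger)=-\gamma_r(a)/f_r(a)$, which is the last assertion.
\end{proof}

A point of a variety is {\em very general} if it avoids a suitable countable union of proper subvarieties. For very general $a$, the partition into cosets of $2n\Z$ is separating. So Theorem~\ref{fact} gives
$$
\ch\tL(a)=\tG:=\ch\tM(a)\prod_{m\geq1}(1-q^{2m})^n.
$$
The series $\tG$ does not depend on $a$. For arbitrary $a$, define integers $m_\beta(a)$ by $\tG=\sum_\beta m_\beta(a)e^{-\beta}\ch\tL(a-\beta)$. Here $a-\beta$ is the highest weight of a singular vector of depth $\beta$, so $a-\delta=a$.

\begin{lemma}\label{reg}
For each $r$, there is a rational function $\Gamma_r$ on $\C^n$ with the following property. If $m_{r\delta}(a)=0$, then $\tL(a)$ has trace operators of degree $r$, and $\gamma_r(a)=\lim_{s\to0}\Gamma_r(a+sa')$ for very general $a'$.
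\end{lemma}

\begin{proof}
The odd character $\tau_r$ extends to a superderivation of the enveloping algebra. This induces an odd operator $T$ on $\tM(a)$ with $Tv=0$ and $[T,x]=\tau_r(x)$. Let $S:\tM(a)\to\tM(a)^\vee$ be the map to the dual Verma module given by the contravariant form. Put $\psi:=\langle v,T(-)\rangle\in\tM(a)^\vee$. It has depth $r\delta$, and $\n^+\psi\subseteq\C Sv$. So $\psi$ is singular modulo $\im S$.

Suppose that $\psi=Su$. Then $\psi$ kills the radical of the form. For $y$ in the enveloping algebra, $yT\mp Ty$ lies in the enveloping algebra too. It follows that $T$ preserves the radical. So $T$ and its adjoint are trace operators on $\tL(a)$, and $\gamma_r(a)=\psi(u)$.

For very general $a$, the formula for $\tG$ shows that all composition factors of $\tM(a)$ have their highest weights in depths $2m\delta$. Hence $\psi\in\im S$. So the linear system $Su=\psi$ is solvable over the field of rational functions in $a$, and we define $\Gamma_r:=\psi(u)$.

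Now let $a$ be arbitrary, and work with highest weight $a+sa'$ over the local ring $\C[s]_{(s)}$. Let $Y$ be the saturation of $\im S$ in the dual Verma module. It contains $\psi$. The module $Y/sY$ has character $\tG$, so its composition multiplicities are the $m_\beta(a)$. The weight spaces of $Q:=Y/\im S$ have finite length. If $\psi$ has non-zero image in $Q$, it therefore gives a non-zero singular vector of depth $r\delta$ in some $s^jQ/s^{j+1}Q$. The latter is a quotient of $Y/sY$, so this forces $m_{r\delta}(a)\neq0$. Thus, if $m_{r\delta}(a)=0$, we can solve $Su=\psi$ over $\C[s]_{(s)}$. It remains to set $s=0$.
\end{proof}

\section{Proof of the Main Theorem}

Let $\A$ be the set of weights $a$ of type A having no negative coordinate in $\half+\Z$. Let $\A^+\subseteq\A$ consist of those which have no negative integer coordinate either. We consider the identity
\begin{equation}\label{F}
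\ch\tL(a)=\ch\tM(a)\prod_{C\in\mathcal C}\chi_C.
\end{equation}
For $a\in\A^+$ the classes of $\sim$ form a separating partition, so (\ref{F}) holds by Theorem~\ref{fact}. Note also that replacing $a$ by $a^\dagger$ flips the right hand side. This is because the negative supertranspose is an isomorphism between the critical level algebras of $C$ and $n+1-C$.

\begin{lemma}\label{par}
Let $\mathcal B$ be $\A^+$ or $\A$. If (\ref{F}) holds on $\mathcal B$, then $m_{r\delta}(a)=0$ for all $a\in\mathcal B$ and all odd $r$.
\end{lemma}

\begin{proof}
Define a homomorphism $\wp$ to $\Z/2$ by setting $\wp(\eps_k)=0$ if $k$ lies in a class from $\mathcal C$, and $\wp(\eps_k)=1$ otherwise. Then $\wp(\delta)=1$. Suppose that $e^{-\beta}$ occurs in $\prod_C\chi_C$. Then $\wp(\beta)=0$, and $a-\beta$ has the same classes as $a$. For a class with $2a_k\in\Z$, the algebra $\g_C$ is a Lie algebra. At the critical level, the linkage principle of \cite{KK} shows that the coordinates of $a-\beta$ on such a class are a permutation of those of $a$. Hence $a-\beta\in\mathcal B$. Inverting (\ref{F}) by induction on height, we see that $\ch\tM(a)$ is a combination of terms $e^{-\beta}\ch\tL(a-\beta)$ with $\wp(\beta)=0$. So is $\tG$.
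\end{proof}

\begin{lemma}\label{gamma}
We have $\displaystyle 1-2r\Gamma_r(a)=\prod_{i=1}^n\frac{2a_i-r}{2a_i+r}$.
\end{lemma}

\begin{proof}
We first locate the poles of $\Gamma_r$. By Lemmas~\ref{reg} and \ref{par}, they can occur only along the hyperplanes $2a_i=-m$ with $m\geq1$, since a very general point of any other irreducible hypersurface lies in $\A^+$.

At a very general point of such a hyperplane, apply Theorem~\ref{fact} with one part $C=i+n\Z$, the other parts being cosets of $2n\Z$. In $\g_C$, the even elements of non-zero weight are central, so they kill $L_C(a)$. The odd elements then generate a Clifford algebra, in which $E_{i+r'n,i}$ pairs with its transpose to give $2a_i+r'$. Hence $\ch L_C(a)$ is the product of $1+q^{r'}$ over odd $r'\neq m$. It follows that $\tG=(1+q^m)\ch\tL(a)$ if $m$ is odd, and $\tG=\ch\tL(a)$ if $m$ is even. By Lemma~\ref{reg}, the poles of $\Gamma_r$ lie on the hyperplanes $2a_i=-r$.

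Next we show that, for very general $a$,
\begin{equation}\label{asy}
\Gamma_r(sa)=s^{-1}\sum_{i=1}^n(2a_i)^{-1}+o(s^{-1})\qquad(s\to\infty).
\end{equation}
Consider the PBW monomials of depth $r\delta$ in the $E_{kl}$ with $k>l$ and $k\not\equiv l\pmod{2n}$. In $\tM(sa)$, the pairing of two of them has degree in $s$ at most the smaller of their lengths. For equal lengths, the top coefficient is the product pairing in which the distinct $E_{kl}$ are orthogonal, with norms $\sigma_l(a_l-a_k)$. So, after we divide each monomial of length $p$ by $s^{p/2}$, the Gram matrix tends to an invertible diagonal matrix. The number of monomials is the coefficient of $q^r$ in $\tG$, so they give a basis of this weight space of $\tL(sa)$ for very general $s$. The functional $\psi$ from Lemma~\ref{reg} is $1$ on each $E_{i+rn,i}v$ $(1\leq i\leq n)$ and zero on the longer monomials. As $\Gamma_r$ is the norm of $\psi$ for the inverse Gram matrix, we get (\ref{asy}).

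In particular $f_r=1-2r\Gamma_r$ is not identically zero. Lemma~\ref{twist} gives $f_r(a)f_r(a^\dagger)=1$. So the zeros of $f_r$ lie on the hyperplanes $2a_i=r$, and $f_r$ is a constant times $\prod_i(2a_i-r)^{p_i}(2a_i+r)^{-p_i'}$. By (\ref{asy}), $f_r(sa)\to1$ for very general $a$. This forces $p_i=p_i'$, and the constant to be $1$. Comparing the coefficients of $s^{-1}$ then gives $p_i=1$.
\end{proof}

\begin{lemma}\label{last}
The identity (\ref{F}) holds for all $a\in\A$.
\end{lemma}

\begin{proof}
Merge the classes on which $a_k\in\Z$, if there are any, into a single part. The resulting partition is separating. After renumbering, the merged part is a standard frame. By Theorem~\ref{fact}, we may therefore assume that all $a_i$ are integers. If $a\notin\A^+$, then $a^\dagger\in\A^+$. By Lemmas~\ref{reg}, \ref{par} and \ref{gamma}, $\tL(a^\dagger)$ has trace operators of all degrees, and $f_r(a^\dagger)\neq0$ as $r$ is odd. Lemma~\ref{twist} now carries (\ref{F}) from $a^\dagger$ to $a$.
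\end{proof}

We can now prove the Main Theorem. If $a$ is of type A, then $a$ or $a^\dagger$ lies in $\A$. The automorphism $\kappa$ of $\fs$ shows that passing to $a^\dagger$ flips the left hand side of the formula. It flips the right hand side too, as $B(\lambda)$ is unchanged. So we may assume that $a\in\A$.

By Lemmas~\ref{last}, \ref{par} and \ref{reg}, $\tL(a)$ has trace operators of all degrees. No $a_i$ equals $-r/2$, so Lemma~\ref{gamma} shows that $\gamma_r(a)=0$ if and only if $r\in B(\lambda)$. It remains to combine Lemma~\ref{res} with (\ref{F}) and the identity
$$
e^\lambda\ch\tM(a)=\ch M(\lambda)\prod_{r\text{ odd}}(1+q^r)\prod_{m\geq1}(1-q^{2m})^{-1}.
$$

\section{Explicit formulae}

We need two known results about $\widehat{\mathfrak{sl}}_p$ at the critical level. Let $\delta'$ be its null root, and let $R$ be the product of $1-e^{-\alpha}$ over its positive real roots.
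\begin{itemize}
\item The irreducible module of highest weight $-\rho$ has character $e^{-\rho}/R$. This is a case of the Kac-Kazhdan formula; see \cite{Ku} and \cite[\S1.3]{A}.
\item If the finite part of $\Lambda$ is dominant integral, then the irreducible character is
$$
\frac{\sum_{w\in S_p}\sgn(w)e^{w(\Lambda+\rho)-\rho}}{R\,\prod_\alpha\big(1-e^{-(\Lambda+\rho,\alpha)\delta'}\big)},
$$
where $\alpha$ runs over the positive roots of $\mathfrak{sl}_p$; see \cite[Theorem 1]{A} and \cite{FG}.
\end{itemize}
At the critical level, $\widehat\gl_p$ is the direct sum of $\widehat{\mathfrak{sl}}_p$ and an Abelian loop algebra. The latter contributes a factor $\prod_m(1-q^{2m})$ to $\chi_C$.

\begin{proof}[Proof of Corollary 1]
We may take $\mathcal C$ to consist of the single class $\{k\:|\:\sigma_k=1\}$. Substitute the second result, with $p=n$ and $\delta'=2\delta$, into the Main Theorem.
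\end{proof}

\begin{proof}[Proof of Corollary 2]
Suppose first that $a_i-a_j\notin\Z\setminus\{0\}$ and $a_i+a_j\neq0$ for all $i<j$. Then $\lambda$ is of type A. On a class $C$, the coordinates with $\sigma_k=1$ have a common value $x$, and those with $\sigma_k=-1$ have a common value $y$. If both kinds occur, then $x-y$ is a non-zero integer. After a flip if necessary, we have $x>y$, and Theorem~\ref{fact} splits $C$ according to the sign $\sigma_k$. Now the first result above gives $\prod_C\chi_C=\prod_m(1-q^{2m})^n$. Hence
$$
\ch L(\lambda)=G(\lambda)\prod_{r\in B(\lambda)}(1+q^r)^{-1},
$$
which equals $G(\lambda)$ exactly when $B(\lambda)$ is empty.

Otherwise, $\lambda$ lies on a hyperplane $a_i-a_j=m$ with $m\in\Z\setminus\{0\}$, or on a hyperplane $a_i+a_j=0$. A very general point of this hyperplane is of type A. At such a point, one class $C\in\mathcal C$ gives $\widehat\gl(2)$ or $\widehat\gl(1|1)$, and the others give Abelian algebras. The Verma module for $C$ has a singular vector whose depth is a positive multiple of a simple root. So $\chi_C$ is not a power series in $q$, and the generic formula fails at this point. Weight multiplicities are ranks of contravariant forms, so they can only drop under specialization. Therefore the generic formula fails on the whole hyperplane.
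\end{proof}

\begin{example}
Take $\lambda=(z,\dots,z)$, so that $L(\lambda)$ is the irreducible vacuum module. Corollary 1 applies unless $2z$ is an integer with $|2z|<n-1$. The products defining $B(\lambda)$ telescope. One finds that $1\notin B(\lambda)$, while $3\in B(\lambda)$ if and only if
$$
12z^2=4-n^2.
$$
At these two non-real values of $z$, the character loses a factor $1+q^3$.
\end{example}

\end{document}
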